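\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\check{Q}}
\newcommand{\cwl}{\check{\Lambda}}
\newcommand{\rh}{\check{\rho}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\waf}{\widetilde{w}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Wr}{\mathsf{Wr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
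\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strange Identities in Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Macdonald's affine denominator formula to a family of determinant identities, one for each irreducible root system and each positive integer $b$ coprime to its Coxeter number. Macdonald's formula is the case $b=1$. We deduce formulas for powers of Dedekind's eta function as determinants indexed by simultaneous cores. The expected size of a simultaneous core is the leading exponent of such a formula, just as the strange formula is the leading exponent of Macdonald's. As an application, the rational $q$-Catalan numbers count the generators of certain modules of vector-valued modular forms.
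\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\Phi\subset V$ be an irreducible crystallographic root system of type $X_n$, with Weyl group $W$, Coxeter number $h$ and coroot lattice $\Q$. Let $\rh$ be half the sum of the positive coroots. Give the long roots squared length $2$ and put $d_\alpha=2/\|\alpha\|^2$. Write $d_1,\dots,d_n$ for the values on the simple roots and $D$ for their sum. For $q\in\Q$, let
\[\size(q)=\tfrac h2\|q\|^2-\ip{\rh}{q}.\]
One consequence of Macdonald's denominator formula~\cite{Mac72} is his \defn{eta-function formula}
\begin{equation}\label{eq:eta}
\sum_{q\in\Q}\ \prod_{\alpha\in\Phi^+}\frac{\ip{\rh-hq}{\alpha}}{\ip{\rh}{\alpha}}\;x^{\size(q)}=\prod_{i=1}^n\prod_{k\ge1}(1-x^{d_ik})^{h+1},
\end{equation}
which includes Jacobi's formula for $\eta^3$ and Dyson's for $\eta^{24}$. Each side becomes a modular form after multiplication by a fractional power of $x$. That the two powers agree is a version of the \defn{strange formula} of Freudenthal and de Vries:
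\begin{equation}\label{eq:strange}
\frac h2\Big\|\frac{\rh}{h}\Big\|^2=\frac{D(h+1)}{24}.
\end{equation}

\subsection{Simultaneous Cores}

A partition is an \defn{$a$-core} if none of its hooks has length $a$. The coroot lattice encodes the $a$-cores in type $A_{a-1}$ and the self-conjugate $2n$-cores in type $C_n$. In both cases $\size$ counts boxes~\cite{STW24}.

Throughout, $b$ is a positive integer coprime to $h$. The \defn{Sommers region} $\mathcal S(b)$ is the simplex bounded by the hyperplanes of the affine roots of height $b$. Its coroot points form the set $\core(X_n,b)$ of \defn{simultaneous cores}. In type $A_{a-1}$ these are the partitions that are both $a$-cores and $b$-cores. By a theorem of Haiman~\cite{Hai94}, their number is
\[\Cat_b=\frac1{|W|}\prod_{i=1}^n(b+e_i),\]
where $e_1,\dots,e_n$ are the exponents of $W$. The reflections in the walls of $\mathcal S(b)$ generate a group with $\mathcal S(b)$ as fundamental domain. Each $q\in\Q$ is therefore equivalent to exactly one simultaneous core, which we call $\core_b(q)$. In type $A$ this is the usual $b$-core of a partition~\cite{Fay11}.

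The following theorem was conjectured by Armstrong in type $A$~\cite{AHJ14} and proved there by Johnson. Thiel and Williams extended it to the simply-laced types, and Stucky, Thiel and Williams to all types.

\begin{theorem}[\cite{Joh18,TW17,STW24}]\label{thm:stw}
The average of $\size$ over $\core(X_n,b)$ is $D(b-1)(h+b+1)/24$.
\end{theorem}

Adding \eqref{eq:strange}, this says that
\begin{equation}\label{eq:bstrange}
\mathop{\mathbb E}_{\lambda\in\core(X_n,b)}\ \frac h2\Big\|\frac{\rh}{h}-\lambda\Big\|^2=\frac{D\,b\,(h+b)}{24},
\end{equation}
which is a strange formula with a parameter. Stucky, Thiel and Williams regard it as a finite counterpart of Macdonald's identities, but the connection has so far been an analogy. In this paper we find the identities to which \eqref{eq:bstrange} belongs.

\subsection{Previous Work}

Later work on Theorem~\ref{thm:stw} has mostly concerned the distribution of $\size$. It includes higher moments~\cite{TW17}, a weighted average~\cite{Fay16,Wan16} and a limit law~\cite{EZ22}.

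On the side of identities, the closest work is in rank one. Milas~\cite{Mil04} showed that the Wronskians of the characters of Virasoro minimal models are powers of $\eta$, and obtained specialized Macdonald identities in this way. The method of counting zeros of a modular Wronskian goes back to Mathur, Mukhi and Sen~\cite{MMS88}. Rosengren and Schlosser~\cite{RS06} wrote the Macdonald identities of classical type as determinants of theta functions in one variable. In type $A_1$ our theorems reduce to identities of this kind. We have not found them in the literature in any higher rank, where one must first decide which partial derivatives to take.

We use two further ideas from earlier work. Dividing a theta function by its forced zeros is the method of Looijenga~\cite{Loo76}. The degeneration in Section~\ref{sec:harm} follows Cherednik's treatment of perfect representations~\cite{Che04}.

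\subsection{Determinant Identities}

Our first theorem generalizes \eqref{eq:eta}. For a finite-dimensional graded space $\KK$ of polynomials on $V$, let $\deg\KK$ be the sum of the degrees in a homogeneous basis. We call $\deg\KK/\dim\KK$ the \defn{average degree}.

\begin{theorem}\label{thm:cores}
Let $\KK$ be a graded space of $W$-alternating polynomials that is stable under the Laplacian, has dimension $\Cat_b$, and has average degree $n(h+b-1)/2$. Index rows by $\lambda\in\core(X_n,b)$ and columns by the elements $p$ of a basis of $\KK$. Then
\[
\det\Bigg(\sum_{\core_b(q)=\lambda}p\Big(\frac{\rh}{h}-q\Big)x^{\size(q)}\Bigg)
=\det\bigg(p\Big(\frac{\rh}{h}-\lambda\Big)x^{\size(\lambda)}\bigg)\prod_{i=1}^n\prod_{k\ge1}(1-x^{bd_ik})^{(h+b)\Cat_b}.
\]
There is such a space $\KK$ for which the determinant on the right is nonzero.
\end{theorem}

For $b=1$ this is \eqref{eq:eta}. In general the two sides are made modular by the same power of $x$, and that statement is \eqref{eq:bstrange}.

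\begin{example}
Take type $A_2$ and $b=2$. Put $y=(1,0,-1)-3q$ and $\delta=\prod_{i<j}(y_i-y_j)$. The polynomials $\delta$ and $\delta\|y\|^2$ span a suitable $\KK$, and $\|y\|^2=2+6\,\size(q)$. The $3$-cores with at most five boxes have sizes $0,1,2,2,4,4,5$, and on them $\delta=2,-16,20,20,-70,-70,128$. Sorting them by their $2$-cores gives
\[
\det\begin{pmatrix}2+40x^2-140x^4+\cdots&4+560x^2-3640x^4+\cdots\\ -16x+128x^5+\cdots&-128x+4096x^5+\cdots\end{pmatrix}=-192x\,(1-20x^2+170x^4-\cdots),
\]
in agreement with $-192x\prod_k(1-x^{2k})^{20}$.
\end{example}

We obtain Theorem~\ref{thm:cores} from an identity in $n$ more variables. Write $\ee(t)=e^{2\pi it}$ and $x=\ee(\tau)$ with $\operatorname{Im}\tau>0$, and let $z\in V\otimes\C$. Put
\[
\eta(\tau)=x^{1/24}\prod_{k\ge1}(1-x^k),\qquad
\vartheta(\zeta;\tau)=x^{1/12}\big(\ee(\tfrac\zeta2)-\ee(-\tfrac\zeta2)\big)\prod_{k\ge1}(1-x^k\ee(\zeta))(1-x^k\ee(-\zeta)).
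\]
Macdonald's product is
\[\Psi(z;\tau)=\eta_\Phi(\tau)\prod_{\alpha\in\Phi^+}\vartheta(\ip{\ca}{z};d_\alpha\tau),\qquad\text{where }\eta_\Phi(\tau)=\prod_{i=1}^n\eta(d_i\tau).\]
Let $\wa_b=W\ltimes b\Q$, with sign character $\varepsilon$, and let $\varrho=b\rh/h$. For $q\in\Q/b\Q$ and a polynomial $p$, define
\begin{equation}\label{eq:theta}
\Theta_q[p](z;\tau)=\sum_{\hat w\in\wa_b}\varepsilon(\hat w)\;p(\hat w\varrho-q)\;x^{\frac h{2b}\|\hat w\varrho-q\|^2}\;\ee\big(\tfrac hb\ip{\hat w\varrho-q}{z}\big).
\end{equation}

\begin{definition}
A graded space $\HH$ of polynomials on $V$ is \defn{$b$-harmonic} if it is stable under $W$ and under differentiation, it has dimension $b^n$ and average degree $n(b-1)/2$, and every reflection acts on it with trace $b^{n-1}$.
\end{definition}

For instance, in types $B_n$ and $C_n$ the monomials with all exponents less than $b$ span a $b$-harmonic space. The following is our main result. The points $u_q\in V$ in it are defined in Section~\ref{sec:harm}.

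\begin{theorem}\label{thm:main}
Let $\HH$ be $b$-harmonic. Index rows by $q\in\Q/b\Q$ and columns by the elements $p$ of a basis of $\HH$. Then
\[\det\big(\Theta_q[p](z;\tau)\big)=\kappa\cdot\eta_\Phi(\tau)^{\,b^{n-1}(b^2-1)}\;\Psi(z;\tau)^{\,b^{n-1}},\qquad \kappa=\pm\det\big(p(u_q)\big).\]
There is a $b$-harmonic space for which $\kappa\neq0$.
\end{theorem}

For $b=1$ this is Macdonald's denominator formula, which we take as an input. The proofs treat all types together, and the classification enters only through a standard fact about good primes.

We compute the leading exponents in Section~\ref{sec:size} and construct a $b$-harmonic space in Section~\ref{sec:harm}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:eta} we derive from it an eta-function formula for each irreducible representation of $W$ that occurs in $\R[\Q/b\Q]$. The trivial representation gives Theorem~\ref{thm:cores}, and the sign representation gives a Wronskian of Rogers--Ramanujan products.

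\section{Background}

We follow the conventions of~\cite{STW24}. We write $F\doteq G$ if $F/G$ is a nonzero constant, independent of $z$ and $\tau$.

\subsection{Root Systems}

Let $Q$ be the root lattice, $P$ the weight lattice and $\cwl$ the coweight lattice. Let $\tilde\alpha$ be the highest root, $N=nh/2$ the number of positive roots, and $r=\max d_\alpha$. We have $\ca=d_\alpha\alpha$, and
\begin{equation}\label{eq:roots}
\sum_{\alpha\in\Phi^+}\ip{\alpha}{z}\ca=hz,\qquad \sum_{\alpha\in\Phi^+}F(\alpha)=\frac h2\sum_{i=1}^nF(\alpha_i)
\end{equation}
for any function $F$ that depends only on the length of a root. In~\cite{STW24} the constant $D$ appears as $r\check gn/h$, where $\check g$ is the dual Coxeter number of $\check\Phi$. The two agree, as one sees by taking the trace of the quadratic form $\sum_{\alpha\in\Phi}\ip{\ca}{z}^2=2r\check g\|z\|^2$.

The dual system $\Phi^*=\check\Phi/\sqrt r$ again has long roots of squared length $2$. It has the same Weyl group as $\Phi$, its root lattice is $\Q/\sqrt r$, and its constants are $d_i^*=r/d_i$. We mark objects attached to $\Phi^*$ with a star.

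Every prime dividing $[\cwl:\Q]$ or a coefficient of $\tilde\alpha$ divides $h$, by inspection. Only the latter primes divide the torsion of a quotient of $Q$ by a lattice spanned by roots~\cite[I.4.3]{SS70}, and the same holds for coroots. We therefore have the following.

\begin{lemma}\label{lem:good}
We have $\cwl=\Q+b\cwl$, and the pairing $Q/bQ\times\Q/b\Q\to\Z/b$ is perfect. Linearly independent roots $\beta_1,\dots,\beta_k$ form part of a basis of $Q/bQ$, and their coroots form part of a basis of $\Q/b\Q$. Any root in the real span of the $\beta_j$ is an integer combination of them modulo $bQ$.
\end{lemma}

\subsection{Affine Weyl Groups}

The affine Weyl group $\wa=W\ltimes\Q$ has the closed fundamental alcove $\ac$ as fundamental domain, and $\wa_b$ has $b\ac$. We view the affine simple roots $\alpha_1,\dots,\alpha_n$ and $\alpha_0=1-\tilde\alpha$ as affine functions on $V$. The walls of $b\ac$ are cut out by $\alpha_1,\dots,\alpha_n$ and $b-\tilde\alpha$. Each of these functions has the value $b/h$ at $\varrho$.

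There is an element $\waf_b\in\wa$ with
\begin{equation}\label{eq:wb}
\waf_b(\rh/h)=\varrho\quad\text{and}\quad\waf_b\,\mathcal S(b)=b\ac;
\end{equation}
see~\cite[\S4]{TW17} and~\cite[\S6.1]{STW24}. In particular, $\varrho$ lies on no reflecting hyperplane of $\wa$. Also, $\core(X_n,b)$ is in bijection with $b\ac\cap\Q$, and hence with the set of $W$-orbits in $\Q/b\Q$.

We use the following standard property of reflection groups. The points of the orbit $\wa_b\varrho$ nearest to a given $\xi\in V$ are the points $\hat w\varrho$ with $\xi\in\hat w(b\ac)$.

\subsection{Theta Functions}

Macdonald's identity~\cite{Mac72} for the affine root system dual to $\Phi+\Z\delta$, together with \eqref{eq:strange}, reads
\begin{equation}\label{eq:mac}
\Psi(z;\tau)=\sum_{\waf\in\wa}\varepsilon(\waf)\,x^{\frac h2\|\waf(\rh/h)\|^2}\,\ee\big(h\ip{\waf(\rh/h)}{z}\big).
\end{equation}
The function $\vartheta$ has simple zeros on $\Z+\tau\Z$ and no others. It satisfies
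\[\vartheta(\zeta+1)=-\vartheta(\zeta),\qquad\vartheta(\zeta-\tau)=-\ee(\zeta-\tfrac\tau2)\vartheta(\zeta),\qquad\vartheta(\tfrac\zeta\tau;-\tfrac1\tau)=-i\,\ee(\tfrac{\zeta^2}{2\tau})\vartheta(\zeta;\tau).\]
Also $\eta(-1/\tau)\doteq\tau^{1/2}\eta(\tau)$. Using \eqref{eq:roots}, we find for $\omega\in P$ and $\mu\in\cwl$ that
\begin{equation}\label{eq:period}
\Psi(z+\omega)=\pm\Psi(z),\qquad\Psi(z-\mu\tau)=\pm\,\ee\big(h\ip{\mu}{z}-\tfrac h2\|\mu\|^2\tau\big)\Psi(z).
\end{equation}
The first sign is $+$ when $\omega\in Q$. Putting $z'=z/(\sqrt r\,\tau)$ and $\tau'=-1/(r\tau)$, we also find
\begin{equation}\label{eq:fricke}
\Psi(z';\tau')\doteq\tau^{n/2}\,\ee\Big(\frac{h\|z\|^2}{2\tau}\Big)\Psi^*(z;\tau),\qquad \eta(d_i\tau')\doteq\tau^{1/2}\eta(d_i^*\tau).
\end{equation}
The only fact we need about modular forms is that there are none of negative weight, and only constants of weight zero.

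\begin{lemma}\label{lem:rigid}
Let $c$ and $c^*$ be holomorphic functions of $x$ in the unit disc with $|c(\tau')|\doteq|\tau|^k|c^*(\tau)|$. If $k<0$ then $c=0$. If $k=0$ then $c$ is constant.
\end{lemma}

\begin{proof}
After rescaling $c^*$, the function $M=(\operatorname{Im}\tau)^{k/2}\max(|c|,|c^*|)$ is invariant under $\tau\mapsto\tau+1$ and $\tau\mapsto\tau'$. Suppose $|\operatorname{Re}\tau|\le\frac12$ and $\operatorname{Im}\tau<\frac14$. Since $r\le3$, we have $\operatorname{Im}\tau'\ge\frac{16}{15}\operatorname{Im}\tau$. So every value of $M$ is taken in the region $\operatorname{Im}\tau\ge\frac14$, and $M$ is bounded if $k\le0$.

If $k<0$, then $c\to0$ uniformly as $|x|\to1$, so $c=0$. If $k=0$, then one of $|c|,|c^*|$ attains its maximum inside the disc. That function is constant, and hence so is the other.
\end{proof}

\subsection{Lowest Terms}\label{sec:lowest}

For a real-analytic function $F\ne0$ on $V$, let $F_\downarrow$ be the nonzero homogeneous term of lowest degree in its Taylor series at $0$. For a finite-dimensional space $\EE$ of such functions, let $\EE_\downarrow$ be the span of the $F_\downarrow$. This is the \defn{least space} of de Boor and Ron~\cite{dBR90}, and it has the same dimension as $\EE$.

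The formula $p(\nabla)p'(0)$ defines a $W$-invariant inner product on polynomials. For it, the Laplacian $\Delta$ is adjoint to multiplication by the squared norm. Since $F_\downarrow(\nabla)F(0)>0$, the pairing $(p,F)\mapsto p(\nabla)F(0)$ between $\EE_\downarrow$ and $\EE$ is nondegenerate. If $\EE$ is stable under $\Delta$, then so is $\EE_\downarrow$.

Suppose that $\EE$ is spanned by the functions $\exp\ip{u}{\cdot}$ for $u$ in a finite set $Y$. Let $I$ be the ideal of $Y$, and let $\gr I$ be the ideal of top-degree forms of elements of $I$. Then $\EE_\downarrow$ is the orthogonal complement of $\gr I$. Indeed, the two spaces are orthogonal because $p(\nabla)F(0)=0$ for $p\in I$ and $F\in\EE$, and $\gr I$ has codimension $|Y|$.

\section{Size on the Finite Torus}\label{sec:size}

The lowest power of $x$ in \eqref{eq:theta} has exponent
\[m(q)=\frac h{2b}\min_{\hat w\in\wa_b}\|\hat w\varrho-q\|^2.\]
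This is a $W$-invariant function on $\Q/b\Q$. By \eqref{eq:strange} and \eqref{eq:wb}, for $\lambda\in\core(X_n,b)$ we have
\begin{equation}\label{eq:msize}
b\cdot m(\waf_b\lambda)=\size(\lambda)+\frac{D(h+1)}{24}.
\end{equation}
Let $B(t)=t^2-t+\frac16$ for $0\le t\le1$, extended with period $1$. Then
\begin{equation}\label{eq:bern}
m(q)=\frac{bD}{24}+\frac b2\sum_{\alpha\in\Phi^+}d_\alpha B\Big(\frac{\ip{\alpha}{q}}{b}\Big).
\end{equation}
To check this, note that both sides are $\wa_b$-invariant. For $q\in b\ac$, the left side is $\frac h{2b}\|\varrho-q\|^2$, which expands to the right side by \eqref{eq:strange} and \eqref{eq:roots}.

We need the trace of $m$ against every element of $W$. Write $\Fix(w)$ for the set of fixed points of $w$ in $\Q/b\Q$.

\begin{proposition}\label{prop:trace}
For every $w\in W$,
\[\sum_{q\in\Fix(w)}m(q)=\frac{bD}{24}\,|\Fix(w)|+\frac1{12}\sum_{\alpha\in\Phi^+}d_\alpha\,|\Fix(s_\alpha w)|.\]
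\end{proposition}

\begin{proof}
Write $w=s_{\beta_1}\cdots s_{\beta_k}$ with linearly independent roots $\beta_j$, so that $V^w$ is their orthogonal complement~\cite{Car72}. We have
\[q-wq=\sum_j\ip{\beta_j}{s_{\beta_{j+1}}\cdots s_{\beta_k}q}\,\check\beta_j.\]
By Lemma~\ref{lem:good} and descending induction on $j$, the set $\Fix(w)$ is defined by the congruences $\ip{\beta_j}{q}\equiv0\pmod b$. In particular $|\Fix(w)|=b^{\dim V^w}$, as is known from~\cite{Hai94,Som97}.

By \eqref{eq:bern}, it suffices to show for each root $\alpha$ that
\[\sum_{q\in\Fix(w)}B\big(\ip{\alpha}{q}/b\big)=\frac1{6b}\,|\Fix(s_\alpha w)|.\]
The dimensions of $V^w$ and $V^{s_\alpha w}$ differ by exactly one. Suppose first that $\alpha$ is in the span of the $\beta_j$. Then $V^w\subset V^{s_\alpha w}$, and $\ip{\alpha}{q}\equiv0$ on $\Fix(w)$. Both sides equal $|\Fix(w)|/6$.

Otherwise $V^{s_\alpha w}=V^w\cap\alpha^\perp$, and $\ip{\alpha}{q}$ is equidistributed modulo $b$ on $\Fix(w)$. Since $\sum_{j=0}^{b-1}B(j/b)=1/(6b)$, both sides equal $|\Fix(w)|/(6b^2)$.
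\end{proof}

Multiplication by $m$ is an operator on $\R[\Q/b\Q]$ that commutes with $W$. We apply Proposition~\ref{prop:trace} to a central idempotent of $\R W$ and use \eqref{eq:roots}.

\begin{corollary}\label{cor:trace}
Let $U$ be a sum of isotypic components of $\R[\Q/b\Q]$, and let $\chi$ be its character. Put $\nu_i=b\,\chi(1)+h\,\chi(s_i)$. Then $\tr(m|U)=\frac1{24}\sum_id_i\nu_i$.
\end{corollary}

When $U$ is the space of invariants, this is Theorem~\ref{thm:stw}, by \eqref{eq:msize}. When $U$ is the whole space, it gives
\begin{equation}\label{eq:total}
\sum_{q\in\Q/b\Q}m(q)=\frac{D\,b^{n-1}(b^2+h)}{24}.
\end{equation}
In type $A$, this is the weighted average conjectured by Fayers~\cite{Fay16} and proved by Wang~\cite{Wan16}.

\section{Harmonic Polynomials}\label{sec:harm}

For $q\in\Q$, let $\hat w_q\in\wa_b$ be the element with $q+\ac\subseteq\hat w_q(b\ac)$, and put
\[u_q=\hat w_q\varrho-q.\]
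The translations $t_q$, for $q$ modulo $b\Q$, represent the cosets $\wa_b\backslash\wa$. In each coset, $\hat w_q^{-1}t_q$ is the unique element taking $\ac$ into $b\ac$. So $q\mapsto u_q$ is a bijection from $\Q/b\Q$ to
\[Y=\{\waf^{-1}\varrho:\waf\in\wa,\ \waf\ac\subseteq b\ac\}.\]
Let $\HH_b$ be the least space of the span of the functions $\exp\ip{u}{\cdot}$ for $u\in Y$.

\begin{proposition}\label{prop:harm}
The space $\HH_b$ is $b$-harmonic, and $\det(p(u_q))\ne0$ as $p$ runs over a basis of it.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $Y$ and put $R=\R[V]/\gr I$. By Section~\ref{sec:lowest}, the determinant is nonzero and $\HH_b=(\gr I)^\perp$. So $\HH_b$ has dimension $b^n$ and is stable under differentiation. It remains to show that $\gr I$ is $W$-stable, and to compute the reflection traces and the average degree of $R$.

\emph{Stability.} Put $c=b/h$. For an affine root $\gamma$, let $\partial_\gamma=\gamma^{-1}(1-s_\gamma)$. For $0\le i\le n$, the operator $S_i=s_i+c\,\partial_{\alpha_i}$ acts on polynomials by
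\[(S_ip)(u)=\frac{c}{\alpha_i(u)}\,p(u)+\Big(1-\frac c{\alpha_i(u)}\Big)p(s_iu).\]
Let $u=\waf^{-1}\varrho\in Y$. If $s_iu\notin Y$, then the affine root $\waf\alpha_i$ defines a wall of $b\ac$, so $\alpha_i(u)=(\waf\alpha_i)(\varrho)=c$. The second term above is then zero. Hence $S_i$ preserves $I$. On top-degree forms, $S_i$ acts as the linear part of $s_i$. So $\gr I$ is $W$-stable.

\emph{Traces.} For $i\ge1$, the trace of $s_i$ on $R$ equals the trace of $S_i$ on the functions on $Y$, which is $\sum_{u\in Y}c/\alpha_i(u)$. The terms for $u$ and $s_iu$ cancel when both points lie in $Y$. Each remaining term equals $1$. These terms come from the $u_q$ for which the $i$-th wall of $q+\ac$ is a mirror of $\wa_b$, that is, for which $b$ divides $\ip{\alpha_i}{q}$. There are $b^{n-1}$ of them by Lemma~\ref{lem:good}.

\emph{Degrees.} For $\beta\in\Q$, take a reduced word $t_\beta=s_{i_1}\cdots s_{i_\ell}$, with inversions $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Up to operators that lower the degree by at least two,
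\[S_{i_1}\cdots S_{i_\ell}\equiv t_\beta+c\sum_j\partial_{\gamma_j}s_{\gamma_j}t_\beta=t_\beta-c\sum_j\partial_{\gamma_j}t_\beta.\]
For each root $\alpha$ with $\ip{\alpha}{\beta}>0$, exactly $\ip{\alpha}{\beta}$ of the $\gamma_j$ have linear part $-\alpha$, and these account for all of them. So on top-degree forms, $1-S_{i_1}\cdots S_{i_\ell}$ acts as the Dunkl operator
\[\mathsf D_\beta=\ip{\beta}{\nabla}-c\sum_{\alpha\in\Phi^+}\ip{\alpha}{\beta}\,\partial_\alpha.\]
Therefore $\gr I$ is stable under all Dunkl operators.

Let $\mathsf L$ be the sum of the operators $\mathsf D_\beta^2$ over an orthonormal basis of $V$, and let $\mathsf E$ be the degree operator. Heckman's relation~\cite{Hec91} is
\[[\mathsf L,\|u\|^2]=4\mathsf E+2n-4cN=4\mathsf E-2n(b-1).\]
A commutator has trace zero on $R$, so the average degree of $R$ is $n(b-1)/2$.
\end{proof}

\section{The Denominator Formula}\label{sec:main}

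We now prove Theorem~\ref{thm:main}. Write $\Theta_q=\Theta_q[1]$, so that $\Theta_q[p]=p(\frac b{2\pi ih}\nabla)\Theta_q$. The determinant in the theorem is thus a Wronskian, which we denote by $\Wr(z;\tau)$. We may assume that the basis of $\HH$ is homogeneous.

Since $\HH$ is stable under differentiation, the Leibniz rule shows the following. If all the $\Theta_q$ are multiplied by one function $G$, then $\Wr$ is multiplied by $G^{b^n}$.

Comparing \eqref{eq:theta} with \eqref{eq:mac} gives
\begin{equation}\label{eq:translate}
\Theta_q(z;\tau)=\ee\Big(\frac{h\|q\|^2\tau}{2b}-\frac hb\ip{q}{z}\Big)\Psi(z-q\tau;b\tau).
\end{equation}
In simply-laced type, the quotients $\Theta_q/\Psi$ are, up to sign, the characters of admissible modules at the boundary level $-h+h/b$~\cite{KW17}. We will not need this.

\subsection{Dependence on $z$}

\begin{proposition}\label{prop:z}
The quotient $\Wr(z;\tau)/\Psi(z;\tau)^{b^{n-1}}$ does not depend on $z$.
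\end{proposition}

\begin{proof}
Use \eqref{eq:translate} to define $\Theta_q$ for all $q\in\cwl$. For $\omega\in P$ and $\mu\in\cwl$, equations \eqref{eq:period} and \eqref{eq:translate} give $\Theta_{q+b\mu}=\pm\Theta_q$ and
\[\Theta_q(z+\omega)=\pm\,\ee\big(-\tfrac hb\ip{q}{\omega}\big)\Theta_q(z),\qquad\Theta_q(z-\mu\tau)=\ee\big(\tfrac hb\ip{\mu}{z}-\tfrac h{2b}\|\mu\|^2\tau\big)\Theta_{q+\mu}(z).\]
Since $\cwl=\Q+b\cwl$, the map $q\mapsto q+\mu$ permutes the rows up to sign. So $\Wr$ and $\Psi^{b^{n-1}}$ transform in the same way under the lattice $P+\tau\cwl$, up to constants of modulus one. The modulus of their quotient is periodic, and it suffices to show that the quotient has no poles.

The zeros of $\Psi$ are simple and lie on the hyperplanes $\ip{\ca}{z}\in\Z+d_\alpha\tau\Z$. Each of these is a translate of $\alpha^\perp$ by an element of $P+\tau\cwl$. So we need only show that $\Wr$ vanishes to order at least $b^{n-1}$ along $\alpha^\perp$.

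We have $\Theta_q(s_\alpha z)=-\Theta_{s_\alpha q}(z)$ and $|\Fix(s_\alpha)|=b^{n-1}$. After a constant change of basis, each row comes from a function that is even or odd under $s_\alpha$, and $(b^n-b^{n-1})/2$ of these functions are even. Likewise $\HH$ has a basis of even and odd polynomials, of which $(b^n-b^{n-1})/2$ are odd. On $\alpha^\perp$, an entry vanishes unless its row and its column have the same parity. The rank there is at most the number of even rows plus the number of odd columns, which is $b^n-b^{n-1}$. The determinant therefore vanishes to order at least $b^{n-1}$.
\end{proof}

\subsection{Dependence on $\tau$}

\begin{lemma}\label{lem:inv}
There is a constant invertible matrix $S$, equivariant for $W$, such that
\[\Theta_q(z';\tau')=\tau^{n/2}\,\ee\Big(\frac{h\|z\|^2}{2b\tau}\Big)\sum_{q^*\in\Q^*/b\Q^*}S_{q,q^*}\,\Theta^*_{q^*}(z;\tau).\]
\end{lemma}

\begin{proof}
Put $\gamma=q/\sqrt r\in Q^*$. The pair $(z'-q\tau',\,b\tau')$ is the image of $((z+\gamma)/b,\,\tau/b)$ under the substitution $(z,\tau)\mapsto(z',\tau')$. So \eqref{eq:fricke} and \eqref{eq:translate} give
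\[\Theta_q(z';\tau')\doteq\tau^{n/2}\,\ee\Big(\frac{h\|z\|^2}{2b\tau}\Big)\Psi^*\Big(\frac{z+\gamma}b;\frac\tau b\Big),\]
with a constant that does not depend on $q$.

Summing \eqref{eq:theta} over $q$ gives a signed sum over the orbit $\wa\varrho$, which equals $\wa(\rh/h)$ by \eqref{eq:wb}. Hence $\sum_q\Theta_q(z;\tau)=\pm\Psi(z/b;\tau/b)$. Applying this to $\Phi^*$ and translating by $\gamma$, we obtain
\[\Psi^*\Big(\frac{z+\gamma}b;\frac\tau b\Big)=\pm\sum_{q^*}\ee\big(-\tfrac hb\ip{q^*}{\gamma}\big)\Theta^*_{q^*}(z;\tau).\]
The matrix of this finite Fourier transform is $W$-equivariant. It is invertible by Lemma~\ref{lem:good}, because $h$ is a unit modulo $b$.
\end{proof}

By \eqref{eq:translate}, the exponents of $x$ in $\Theta_q$ differ by integers. Thus $\Theta_q$ is $x^{m(q)}$ times a power series in $x$. Its leading coefficient is $\EE_q(2\pi ihz/b)$, where
\[\EE_q(\xi)=\sum_{\hat w:\ q\in\hat w(b\ac)}\varepsilon(\hat w)\exp\ip{\hat w\varrho-q}{\xi}.\]
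All the vectors $\hat w\varrho-q$ in this sum have the same length. Among them, $u_q$ is strictly nearest to the interior point $\rh/h$ of $\ac$. So $u_q$ is the unique one that maximizes the inner product with $\rh$. In particular, the $\EE_q$ are linearly independent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:z}, the quotient
\[c=\frac{\Wr}{\eta_\Phi^{\,b^{n-1}(b^2-1)}\,\Psi^{\,b^{n-1}}}\]
depends only on $\tau$. Fix a generic real $z$, so that the denominator has no zeros. The leading exponent of the denominator is
\[\frac{D\,b^{n-1}(b^2-1)}{24}+\frac{D\,b^{n-1}(h+1)}{24},\]
and this equals $\sum_qm(q)$ by \eqref{eq:total}. So $c$ is a holomorphic function of $x$ in the unit disc. The space $\HH$ is also $b$-harmonic for $\Phi^*$, and it defines $c^*$ in the same way.

We have $\nabla_{z'}=\sqrt r\,\tau\,\nabla_z$. So Lemma~\ref{lem:inv} gives
\[\Wr(z';\tau')\doteq\tau^{\deg\HH+nb^n/2}\,\ee\Big(\frac{b^{n-1}h\|z\|^2}{2\tau}\Big)\Wr^*(z;\tau).\]
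Together with \eqref{eq:fricke}, this gives $|c(\tau')|\doteq|\tau|^k|c^*(\tau)|$, where
\[k=\frac n2\Big(b^n(b-1)+b^n-b^{n-1}(b^2-1)-b^{n-1}\Big)=0.\]
By Lemma~\ref{lem:rigid}, $c$ is a constant $\kappa$.

To find $\kappa$, compare the coefficients of the lowest power of $x$:
\begin{equation}\label{eq:trig}
\det\big(p(\nabla)\EE_q(\xi)\big)=\kappa\prod_{\alpha\in\Phi^+}\Big(2\sinh\frac{b\ip{\ca}{\xi}}{2h}\Big)^{b^{n-1}}.
\end{equation}
Let $\xi=t\rh$ with $t\to+\infty$. The left side is $\big(\pm\det(p(u_q))+o(1)\big)\exp(t\sum_q\ip{u_q}{\rh})$. The right side is $(\kappa+o(1))\exp(tb^n\|\rh\|^2/h)$. For $\HH=\HH_b$ the determinant $\det(p(u_q))$ is nonzero by Proposition~\ref{prop:harm}, so the two exponential rates are equal. These rates do not depend on $\HH$. Hence $\kappa=\pm\det(p(u_q))$ for every $b$-harmonic $\HH$, and $\kappa\ne0$ for $\HH_b$.
\end{proof}

\section{Eta-Function Formulas}\label{sec:eta}

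We now pass to $z=0$. For $g\in\R[\Q/b\Q]$, put $\Theta_g=\sum_qg(q)\Theta_q$ and $\EE_g=\sum_qg(q)\EE_q$. For an isotypic component $U$ of $\R[\Q/b\Q]$, let $\KK_U$ be the least space of $\{\EE_g:g\in U\}$.

\begin{theorem}\label{thm:iso}
Let $U$ be an isotypic component of $\R[\Q/b\Q]$, and let $\chi$ be its character. Let $\KK$ be a graded space of polynomials, stable under $\Delta$, with
\begin{equation}\label{eq:degK}
\dim\KK=\chi(1)\qquad\text{and}\qquad\deg\KK=\frac{n(b-1)}2\,\chi(1)+\sum_{\alpha\in\Phi^+}\chi(s_\alpha).
\end{equation}
As $g$ and $p$ run over bases of $U$ and $\KK$,
\[\det\big(\Theta_g[p](0;\tau)\big)=\det\big(p(\nabla)\EE_g(0)\big)\prod_{i=1}^n\eta(d_i\tau)^{\,b\chi(1)+h\chi(s_i)}.\]
The space $\KK_U$ satisfies the hypotheses, and for it the determinant on the right is nonzero.
\end{theorem}

\begin{proof}
At first, let $\KK$ be any graded $\Delta$-stable space of dimension $\chi(1)$. Choose each basis vector $g$ to be supported on a single $W$-orbit, and choose each $p$ to be homogeneous. Define
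\[c(\tau)=\det\big(\Theta_g[p](0;\tau)\big)\Big/\prod_i\eta(d_i\tau)^{\nu_i},\qquad\nu_i=b\chi(1)+h\chi(s_i).\]
By Corollary~\ref{cor:trace}, this is a holomorphic function of $x$ in the unit disc. Its value at $x=0$ is $\det(p(\nabla)\EE_g(0))$.

The matrix $S$ of Lemma~\ref{lem:inv} carries the complexification of $U$ onto that of the component $U^*$ with the same character. Define $c^*$ from $U^*$ and the same space $\KK$. For any function $F$,
\begin{equation}\label{eq:gauss}
p(\nabla)\big(e^{t\|z\|^2}F\big)(0)=(e^{t\Delta}p)(\nabla)F(0).
\end{equation}
The operator $e^{t\Delta}$ is unipotent on $\KK$, so the Gaussian factor in Lemma~\ref{lem:inv} does not affect the determinant. We obtain $|c(\tau')|\doteq|\tau|^k|c^*(\tau)|$, where
\[k=\deg\KK+\frac n2\chi(1)-\frac12\sum_i\nu_i=\deg\KK-\frac{n(b-1)}2\chi(1)-\sum_{\alpha\in\Phi^+}\chi(s_\alpha).\]
If \eqref{eq:degK} holds, then $k=0$, and Lemma~\ref{lem:rigid} proves the identity.

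Now take $\KK=\KK_U$, and write $k_U$ for the resulting value of $k$. Since $\Delta\EE_q=\frac{2b}h\,m(q)\EE_q$, the space $\{\EE_g:g\in U\}$ is $\Delta$-stable. By Section~\ref{sec:lowest}, $\KK_U$ is $\Delta$-stable of dimension $\chi(1)$, and $c$ is nonzero at $x=0$. Lemma~\ref{lem:rigid} gives $k_U\ge0$.

For the reverse inequality we use all the components at once. For each $U$, choose a basis of $\{\EE_g:g\in U\}$ whose lowest terms form a basis of $\KK_U$. Together these form a basis of the span of all the $\EE_q$. For a basis element $F$ and a homogeneous $p\in\HH_b$, the function $p(\nabla)F$ vanishes at $0$ to order at least $\deg F_\downarrow-\deg p$. So the left side of \eqref{eq:trig}, with $\HH=\HH_b$, vanishes at $0$ to order at least $\sum_U\deg\KK_U-\deg\HH_b$. The right side vanishes to order exactly $Nb^{n-1}$, because $\kappa\ne0$. Therefore
\[\sum_Uk_U=\sum_U\deg\KK_U-\frac{n(b-1)}2\,b^n-Nb^{n-1}\le0.\]
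It follows that every $k_U$ is zero, so $\KK_U$ satisfies \eqref{eq:degK}.
\end{proof}

\subsection{Simultaneous Cores}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
Let $U$ be the space of invariants, so that $\chi(1)=\chi(s_\alpha)=\Cat_b$. Condition \eqref{eq:degK} then asks for average degree $n(h+b-1)/2$, and the exponents in Theorem~\ref{thm:iso} all equal $(h+b)\Cat_b$. The functions $\EE_g$ for $g\in U$ are alternating, so $\KK_U$ consists of alternating polynomials.

Let $g$ be the indicator function of the orbit of $\waf_b\lambda$, and let $p$ be alternating. Then $\varepsilon(\hat w)\,p(\hat w\varrho-q)=p(\varrho-\hat w^{-1}q)$. Using \eqref{eq:strange} and \eqref{eq:wb}, we get
\[\Theta_g[p](0;b\tau)=\varepsilon(\waf_b)\,|W|\;x^{D(h+1)/24}\sum_{\core_b(q)=\lambda}p\Big(\frac{\rh}h-q\Big)x^{\size(q)}.\]
In this sum, $q=\lambda$ is the unique point of least size. Apply Theorem~\ref{thm:iso} at $b\tau$ and compare leading terms.
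\end{proof}

In type $A_1$ with $b=2k-1$, Theorem~\ref{thm:cores} is Macdonald's formula for $\eta^{2k^2+k}$, which he obtained from a root system of rank $k$.

\subsection{Rogers--Ramanujan Products}

Let $b>h$ and let $U$ be the sign component. Its natural basis is indexed by the $\Cat_{b-h}$ coroot points $q$ in the interior of $b\ac$. The space $\KK_U$ consists of invariant polynomials and contains $1$. By \eqref{eq:translate}, the column for $p=1$ consists, up to a constant, of the products
\[\Theta_q(0;\tau)=\pm\,x^{m(q)}\prod_{k\ge0}\bigg(\prod_{i=1}^n\big(1-x^{d_ib(k+1)}\big)\prod_{\alpha\in\Phi^+}\big(1-x^{d_\alpha(bk+\ip{\alpha}{q})}\big)\big(1-x^{d_\alpha(bk+b-\ip{\alpha}{q})}\big)\bigg).\]
In simply-laced type, dividing these by $\eta^n$ gives the characters of the $(h,b)$ minimal model of the principal $\mathcal W$-algebra~\cite{FKW92}. Rogers--Ramanujan identities for the vacuum character in type $A$ are the subject of~\cite{HJO26,HLO26}. For this choice of $U$, Theorem~\ref{thm:iso} reads as follows.

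\begin{corollary}
As $q$ runs over the coroot points in the interior of $b\ac$, and $p$ over a basis of $\KK_U$,
\[\det\big(\Theta_q[p](0;\tau)\big)\doteq\eta_\Phi(\tau)^{(b-h)\Cat_{b-h}}.\]
\end{corollary}

In type $A_1$ this is the $(2,b)$ case of Milas's theorem~\cite{Mil04}. For $b=5$ it says that the Wronskian of the two normalized Rogers--Ramanujan functions is a multiple of $\eta^4$.

\subsection{Modular Forms}

Let $\Phi$ be simply laced, so that $\Phi^*=\Phi$. Let $U$ be the space of invariants, with its basis of orbit indicators $g$. Write $m_g$ for the value of $m$ on the support of $g$, and $S_U$ for the matrix by which $S$ acts on the $\Theta_g$. For $j\in\Z$, let $\mathcal M_j$ be the space of holomorphic vectors $F=(F_g)$ on the upper half-plane such that
\[F_g\in x^{m_g}\C[[x]]\qquad\text{and}\qquad F(-1/\tau)=\tau^{\,j+n/2}\,S_U\,F(\tau).\]
Modules of vector-valued modular forms such as $\bigoplus_j\mathcal M_j$ are free over the ring $\C[E_4,E_6]$ of Eisenstein series~\cite{MM10}. The general theory does not give the weights of the generators. Here they are counted by the rational $q$-Catalan number.

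\begin{corollary}
We have
\[\sum_j\dim\mathcal M_j\;t^j=\frac{t^N}{(1-t^4)(1-t^6)}\prod_{i=1}^n\frac{1-t^{\,b+e_i}}{1-t^{\,1+e_i}}.\]
\end{corollary}

\begin{proof}
Recall that $E_2(-1/\tau)=\tau^2E_2(\tau)+6\tau/(\pi i)$. Multiplying $\Theta_g$ by $\exp(\pi^2hE_2\|z\|^2/6b)$ therefore removes the Gaussian factor in Lemma~\ref{lem:inv}. Applying a homogeneous $p(\nabla)$ at $z=0$ then gives an element $F^p\in\mathcal M_{\deg p}$.

Let $p$ run over a homogeneous basis of $\KK_U$. By \eqref{eq:gauss} and Theorem~\ref{thm:iso}, $\det(F^p_g)$ is a nonzero multiple of a power of $\eta$, with leading exponent $\sum_gm_g$. By Cramer's rule, any $F\in\mathcal M_j$ is uniquely a combination of the $F^p$ whose coefficients are holomorphic modular forms of weights $j-\deg p$. So the $F^p$ are a free basis over $\C[E_4,E_6]$.

It remains to find the Hilbert series of $\KK_U$. The proof of Proposition~\ref{prop:harm} shows that $R$ is a quotient of the polynomial module of the rational Cherednik algebra with parameter $b/h$. The simple quotient of that module has dimension $b^n$, and its invariants have Hilbert series $\prod_i(1-t^{b+e_i})/(1-t^{1+e_i})$; see~\cite{BEG03,GG12}. Since $\dim R=b^n$, the module $R$ is this simple quotient.

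The dimension of $\KK_U$ in degrees at most $j$ is the dimension of the space of functions on $Y$ given by alternating polynomials of degree at most $j$. No root vanishes on $Y$, so we may use invariants of degree at most $j-N$ instead. Lift a homogeneous basis of $R^W$ to homogeneous invariants. These $\Cat_b$ polynomials are independent on $Y$, which meets exactly $\Cat_b$ orbits of $W$. So they form a basis for the restrictions of invariants to $Y$. Because they are independent modulo $\gr I$, an invariant of degree at most $j-N$ agrees on $Y$ with a combination of lifts of degree at most $j-N$. Hence the Hilbert series of $\KK_U$ is $t^N$ times that of $R^W$.
\end{proof}

\begin{remark}
We have left two questions open. The constant $\kappa$ in Theorem~\ref{thm:main} is given as a determinant, and we have not evaluated it as a product. Also, Macdonald's formula is the Euler characteristic of a Lie algebra homology, and we do not know a homological interpretation of Theorem~\ref{thm:main} for general $b$.
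\end{remark}

\end{document}
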